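# A short soundness proof for relational region logic, with necessary corrections

Claude

*Autonomous unpublished manuscript*

## 1. Previous work and results

Banerjee, Nagasamudram, Naumann and Nikouei [1] give a relational Hoare logic for pointer programs with modules. Their main result, Theorem 8.1, says that its nineteen relational rules are sound: in every well-formed instance whose side conditions hold, valid premises give a valid conclusion.

The only proof I know is theirs. It occupies Appendices A, C and D of [1], reuses the unary linking proof of Appendix B, and omits recursion. The earlier logic [2] has no encapsulation. The later soundness proofs [4, 5] treat simple imperative programs.

**The theorem cannot be proved as printed, because it is false.** I know of no earlier report of this. I prove the following instead.

**Theorem A.** The rules rWeave, rEmbS, rAlloc, rLocEq, rSOF and rLink of [1] are unsound.

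**Theorem B.** With the amendments below, all nineteen rules are sound for the semantics of [1], read as in §2. This covers every clause of validity, including encapsulation. Rule rLink holds for recursive methods, and without its side conditions about local equivalence.

| Rule | Amendment |
|---|---|
| rEmbS | If the command is a call, the precondition implies the callee's relational precondition. |
| rAlloc | The assigned variable occurs in no region expression of the current module's boundary. |
| rWeave | Add unary premises, with postcondition true, for the two projections. |
| rLocEq | Local equivalence also says that corresponding locations lie on the same side of the boundary. |
| rSOF | Make the same change, and use unary premises and the effect condition of rLocEq (§6). |
| rLink | The linked method's read effects are self-framing (§7). |

The other thirteen rules are unchanged, apart from a misprint in rVar. I do not claim that the amendments are the weakest possible. Soundness of the unary logic is a separate theorem of [1], which I neither use nor prove.

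The proof uses no lemma of [1]. Four things make it short.

1. The safety and encapsulation conditions become one reachability property, monotone in a fixed set of unreadable locations.
2. Weaving needs only terminating runs. Schedules, sync points and trace segmentations disappear.
3. One invariant proves rLocEq and rSOF together, with no modification of relational models.
4. Linking is an induction on call depth and does not depend on that invariant.

Sections 3–7 prove Theorem B. Section 8 derives representation independence, and §9 proves Theorem A.

## 2. Definitions

This section restates the semantics of [1, §§5, 7].

### States and effects

The locations loc(σ) of a state are its variables and the fields o.f of its objects. The variable `alloc` holds the allocated objects and never occurs in code.

An effect ε lists items rd x, wr x, rd G‘f and wr G‘f, where G is a region expression. It denotes location sets rd(σ,ε) and wr(σ,ε). The read effect ftpt(G) covers the locations on which G depends.

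Each method m belongs to a module mdl(m), and ⪯ is the import preorder. Each module N has a boundary bnd(N). This is a read effect without local variables that contains ftpt(G) whenever it contains rd G‘f. The main module • has empty boundary.

For a union δ of boundaries, write δ(σ) for rd(σ,δ). A transition σ→τ *fixes* δ if it changes no location in δ(σ). In that case δ(τ) = δ(σ).

A *refperm* π is a type-preserving partial bijection between the objects of two states σ, σ′. It acts on values and locations, fixing null, primitive values and variable names. A location ℓ *agrees under π* if σ′(πℓ) = π(σ(ℓ)), with both sides defined.

Relation formulas are evaluated at two states and a refperm:

- ◇𝒬 says that 𝒬 holds under some extension of the refperm.
- Pᴸ, Pᴿ and 𝔹P say that P holds on the left, on the right and on both sides.

By structural induction, formulas respect isomorphism of states, and σ′(G) = π(σ(G)) whenever ftpt(G) agrees under π. Snapshot variables are logical variables, whose values we suppress.

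Put new(σ,τ) = loc(τ)∖loc(σ). Let chg(σ,τ) consist of the new locations and those whose value changed, except `alloc`. Say that σ′→τ′ *matches* σ→τ *over π* if there is a refperm ρ ⊇ π, the *witness*, such that

> chg(σ,τ) agrees in τ, τ′ under ρ, and ρ(new(σ,τ)) ⊆ new(σ′,τ′).

### Models

A unary context Φ gives each of its methods a specification R ⇝ S [η]. In a model φ, a call faults exactly when R fails. Otherwise it has a set of results, subject to three conditions.

- **(M1)** Each result satisfies S, changes old locations only within wr(σ,η), and shrinks no boundary bnd(N) with mdl(m) ⪯ N.
- **(M2)** Of two isomorphic states, both or neither have results. Any two such results are isomorphic by an extension of the given isomorphism.
- **(M3)** Suppose σ, σ′ satisfy R and rd(σ,η)∖{alloc} agrees under π. Then (i) both or neither have results, and (ii) each transition to a result of σ′ matches each transition to a result of σ over π.

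A call to a method of Φ is a *context call*. It takes one step to a result, or stutters if there is none. A let-bound method runs its body, which contains no let. Every unfinished command can step or fault. As in [1], the two branches of a conditional are syntactically distinct.

A relational context consists of unary contexts Φ₀, Φ₁ and relational specifications Φ₂. The latter have the same effects as the unary ones, and their preconditions imply the unary preconditions.

The compatibility conditions of [1] determine the relational part φ₂ of a model. It faults when the relational precondition holds under no refperm. Otherwise

> φ₂(m)(σ,σ′) = φ₀(m)(σ) × φ₁(m)(σ′).

Conversely, this function is compatible with φ₀, φ₁ and inherits their determinacy. So a relational model is just a pair of unary models whose paired results satisfy the relational postcondition under each refperm satisfying the precondition.

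### Biprograms

A biprogram X has left and right projections X₀ and X₁. Sequence, var and let behave as usual. The other forms run as follows.

- The *bi-com* (C|C′) alternates steps of C and C′, continuing with one when the other finishes.
- ⌊A⌋ runs an atomic command on both sides at once. A context call uses φ₂, and *misaligns* if φ₂ faults. A let-bound call runs the bi-com of the two bodies.
- `if E|E′` takes a joint step if the tests agree, and otherwise misaligns.
- `while E|E′ · 𝒢|𝒢′ do X` has refperm-independent guards 𝒢, 𝒢′. Its next iteration is (X₀|skip) if E and 𝒢 hold, or else (skip|X₁) if E′ and 𝒢′ hold. Failing both, it runs X if both tests hold, exits if both fail, and otherwise misaligns.

Misalignment is a fault. The full alignment ⌊⌊C⌋⌋ pairs each construct of C with itself, using false guards.

### Validity

Fix a context Φ, a model, a module M and a set U of *unreadable* locations. At a unary configuration with state τ, define the following.

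- The modules *in scope* are those of Φ and of the let-bound methods.
- The *current* module L is that of the innermost running let-bound method, or M if there is none.
- δ is the union of bnd(N) over the N ≠ L in scope. At a context call to m, it is instead the union over the N in scope with mdl(m) ⋠ N.
- The *visible* locations are V(τ) = loc(τ)∖(U ∪ δ(τ) ∪ {alloc}).

A step τ→υ is *legal* if it satisfies three conditions.

- **(W)** It fixes bnd(N) for each N ≠ L in scope, unless it calls some m with mdl(m) ⪯ N.
- **(B)** It shrinks no boundary of M or of a module of Φ.
- **(R)** Let τ′→υ′ be a step of the same command and method environment, from a state with the same variables. Suppose it fixes δ and V(τ) agrees under π. Then it has the same successor command. It also matches τ→υ over π, after δ(υ) and δ(υ′) are removed from the respective sets chg and new.

The removal has no effect when both steps fix δ.

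A unary configuration is *bad* if it can fault next, has an illegal step, or is about to make a context call whose read set meets U. Badness of a biprogram configuration is defined in the same way, using projected steps and sets U, U′ for the two sides. A program *errs* if it can reach a bad configuration.

Put U(σ,ε) = loc(σ)∖rd(σ,ε). The judgment X : 𝒫 ≈> 𝒬 [ε|ε′] is *valid* if, for every model and all σ, σ′, π satisfying 𝒫:

- X does not err for U(σ,ε) and U(σ′,ε′);
- every result satisfies 𝒬 under π, and changes old locations only within wr(σ,ε) and wr(σ′,ε′).

Unary validity is analogous. These are Definitions 5.10 and 7.10 of [1], because their set new(σ,τ) ∪ rd(σ,ε) equals loc(τ)∖U(σ,ε).

### Three readings

I have read [1] as follows.

1. (M3) concerns only states satisfying R. Otherwise x>0 ⇝ false, with empty effect, has no model. That contradicts the remark in [1, App. A.1] that all specifications are satisfiable, and makes rLink trivially unsound.
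2. A call's read set is checked when the biprogram reaches the call. Checking unreached calls would let (skip | while true do skip); (m()|skip) refute rSeq.
3. A relation formula 𝒫 implies its syntactic projections 𝒫₀ and 𝒫₁, as [1, §7.1] asserts. Nothing else about these projections is used.

Theorem A does not depend on these readings.

## 3. Basic facts

The following come directly from the definitions.

- **(F1)** Shrinking U creates no bad configuration. Legality is unaffected by appending a source program, renaming locals, or adding unused locals outside U. In particular, X;Y errs exactly when X errs or Y errs from a result of X.
- **(F2)** The results of (C|C′) are the pairs of results of C and C′. It never misaligns. It errs exactly when C or C′ errs, since alternation is fair and neither side gets stuck.
- **(F3)** Entering or leaving a var block, a let block or a let-bound call is legal. A test is legal if its variables are visible.
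- **(F4)** Add to a state an unreferenced object g with default fields. By induction on expressions, only the membership of g and null in a region can change, and expressions without `alloc` keep their values. So no old location enters or leaves a boundary.

**Lemma 1.** The following hold from any pair of states and method environments.

(a) A run of X projects to runs of X₀ and X₁.

(b) If X errs, then X misaligns or a projection errs.

(c) If X₀ has result τ and X₁ has result τ′, then X has result (τ,τ′) or misaligns.

*Proof.* Each biprogram step moves one or both projections by one unary step. Each fault other than misalignment is a unary fault. This gives (a) and (b).

For (c), induct on the total length of the two terminating runs. Unless X has finished or misaligns now, its next step can follow those runs. Indeed, the only choices are allocations and call results, and these are independent on the two sides because φ₂ is a product. ∎

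The next lemma is a boundary-free form of an argument in [1, App. A], which goes back to [3].

**Lemma 2.** Suppose τ′→υ′ matches τ→υ over π with witness ρ, and conversely over π⁻¹. Suppose υ and υ′ have the same variables. Then ρ(new(τ,υ)) = new(τ′,υ′). Moreover, each surviving location ℓ ≠ alloc that agreed under π still agrees under ρ.

*Proof.* Let ρ′ ⊇ π⁻¹ be the converse witness. The two finite sets of new locations inject into each other, which gives the equality.

If ℓ changed, it agrees by matching. If neither ℓ nor πℓ changed, it still agrees. If only πℓ changed, then

ρ′(υ′(πℓ)) = υ(ℓ) = τ(ℓ) = ρ′(τ′(πℓ)).

This contradicts injectivity of ρ′. ∎

## 4. The routine rules

Fix a model, states and a refperm satisfying the conclusion's precondition. Call a test E *public* if none of its variables lies in the boundary of a module of Φ other than M. By (F3), a public test is legal when the effect contains ftpt(E).

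**rEmpPre, rDisj, rConj.** These allow precondition false, disjoin preconditions and conjoin postconditions. They are immediate.

**rConseq** strengthens the precondition, weakens the postcondition and enlarges the effects. Larger effects shrink U, so (F1) applies.

**rPoss** passes from 𝒫 ≈> 𝒬 to ◇𝒫 ≈> ◇𝒬. Apply the premise at the refperm witnessing ◇𝒫.

**rFrame** conjoins to both assertions a relation framed by locations disjoint from the write effects. Those locations keep their values, so the relation persists.

**rEmb** combines C : P ⇝ Q [ε] and C′ : P′ ⇝ Q′ [ε′] into (C|C′) : Pᴸ∧P′ᴿ ≈> Qᴸ∧Q′ᴿ [ε|ε′]. This is (F2).

**rEmbS** does the same for ⌊A⌋. The amendment excludes misalignment, so Lemma 1(a,b) suffices.

**rCall** concludes ⌊m()⌋ : Φ₂(m) from m() : Φᵢ(m) for i = 0,1. The relational precondition excludes misalignment and implies both unary preconditions. So Lemma 1(b) excludes errors. The model supplies the postcondition and write effects.

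**rAlloc** concludes that ⌊x := new K⌋ establishes ◇(x agrees), with effect wr x, rw alloc. Its side condition keeps x and `alloc` outside the boundaries of modules other than M.

The step therefore fixes those boundaries. The amendment and (F4) give (B) for M. For both (R) and the postcondition, extend the refperm by the pair of allocated objects.

**rIf, rIf4.** Both require public tests and add their footprints to the effects, so the tests are legal.

In rIf the precondition makes the tests agree, and there is a premise for each joint branch. Apply that premise after the first step.

Rule rIf4 concerns a bi-com of conditionals and has a premise for each of the four pairs of branches. Apply (F2) to the conclusion and to the selected premise.

**rSeq** composes X : 𝒫 ≈> ℛ [ε₁|ε₁′] with Y : ℛ ≈> 𝒬 [ε₂|ε₂′], taking the union of the effects. It requires *immunity*: in 𝒫₀-states, ε₁ cannot write the footprint of any region expression of ε₂, and likewise on the right.

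So ε₂ denotes the same locations in a result τ of X as in σ. The write conditions therefore compose, and

U(σ,(ε₁,ε₂)) ⊆ U(σ,ε₁) ∩ U(τ,ε₂).

The same holds on the right. Now (F1) and the premises give the conclusion.

**rWhile** has an invariant 𝒬 and three premises. They say that joint, left-only and right-only iterations preserve 𝒬 within the effects ε|ε′, under the corresponding tests and guards. The tests are public, their footprints are added to the effects, and each effect is immune to itself. Finally, 𝒬 implies that the tests agree or that one side's test and guard both hold.

Induct on the number of iterations. At each loop head, 𝒬 holds and all changes to initial locations lie within the initial write sets. By immunity, the effects still denote their initial locations. The last side condition excludes misalignment, and the tests are legal. The appropriate premise handles the next iteration as in rSeq. On exit, 𝒬 holds and both tests are false, as required.

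**rVar** binds a local on each side. Its premise may assume that the locals have default values. (In [1] this assumption is misprinted in the conclusion, where the locals are out of scope.) Entry establishes the assumption, and entry and exit are legal by (F3). The conclusion's assertions and effects do not mention the locals, so the premise and (F1) apply.

## 5. Weaving

A weaving X ↬ Y replaces one occurrence of a bi-com by a biprogram with the same projections. We need nothing else about it.

**rWeave.** Suppose X ↬* Y and Y : 𝒫 ≈> 𝒬 [ε|ε′]. The added premises are X₀ : P ⇝ true [ε] and X₁ : P′ ⇝ true [ε′], where 𝒫 implies Pᴸ∧P′ᴿ. Then X : 𝒫 ≈> 𝒬 [ε|ε′].

*Proof.* Consider one weaving X ↬ Y, and states from which Y does not misalign. Take a run of X that terminates or misaligns. A bi-com cannot misalign, so this run completes each pass through the replaced occurrence.

Replay the run in Y. By Lemma 1(a,c), the replacement completes each such pass in the same states. Elsewhere X and Y take the same steps. This includes one-sided iterations, which use only projections. So X does not misalign, and its results are results of Y.

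By induction the same holds for ↬*. Lemma 1(b) and the added premises show that X does not err. ∎

When X is a bi-com, (F2) shows that absence of errors in the projections is also necessary.

## 6. Local equivalence and second-order framing

Say that a set defined from the left run agrees *both ways* if it agrees under the refperm, and the analogous right-hand set agrees under the inverse. The specification locEq_δ(P ⇝ Q [ε]) of [1] means:

- **Pre:** 𝔹P, and rd(σ,ε)∖(δ(σ) ∪ {alloc}) agrees both ways.
- **Post, under ◇:** 𝔹Q, and (new(σ,τ) ∪ wr(σ,ε))∖(δ(τ) ∪ {alloc}) agrees both ways.

Define locEq⁺ by adding this condition to the precondition and, under ◇, to the postcondition:

> **(β)** A location lies in the left boundary δ exactly when its image under the refperm, if defined, lies in the right boundary.

This is expressible in the logic. Merge the items of δ for each field f into one rd H‘f. Then take, for the class K declaring f,

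∀x:K|x:K. x agrees ⇒ ((x∈H)ᴸ ⇔ (x∈H)ᴿ).

If δ contains only variables, then locEq⁺ is locEq.

Write ⊗𝒩 for conjoining 𝒩 to pre- and postconditions, under ◇ where there is one.

**rSOF.** Let δ be the union of the boundaries of the modules of Φ,Θ other than M. Define a relational context Ψ by

Ψᵢ = Φ, Θ⊗𝒩ᵢ for i = 0,1, and Ψ₂ = locEq⁺_δ(Φ), locEq⁺_δ(Θ)⊗𝒩.

Assume:

- C is let-free, and wr(σ,ε) ⊆ rd(σ,ε) in P-states;
- Ψᵢ ⊨_M C : P∧𝒩ᵢ ⇝ Q [ε] for i = 0,1;
- N ≠ M is a module of Θ, and no m in Φ has mdl(m) ⪯ N;
- 𝒩 is framed by bnd(N) on both sides and is preserved by extending the refperm.

Then Ψ ⊨_M ⌊⌊C⌋⌋ : locEq⁺_δ(P ⇝ Q [ε])⊗𝒩.

**rLocEq** is the case of empty Θ and 𝒩 = true, without the last two assumptions.

*Proof of both rules.* Start from σ, σ′, π satisfying the precondition. By the premises, neither projection errs.

We show that the run never misaligns, and that each reachable configuration is fully aligned and has a refperm ρ ⊇ π satisfying:

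> (I1) the visible locations agree both ways; (I2) β; (I3) 𝒩.

Initially this is the precondition. Consider next steps τ→υ and τ′→υ′. By symmetry it suffices to prove (I1) from left to right.

*Steps other than calls.* Both steps are legal, so both fix δ. By (R) they have the same successor command, so any tests agree. They also match each other.

Let ρ₁ be ρ together with the pair of objects just allocated, if any. The boundaries are unchanged and contain no new location, so (I2) holds for ρ₁. Framing and monotonicity give (I3). Condition (I1) is evident for tests, allocation, and entry to or exit from a block.

For an assignment, load or store, we have ρ₁ = ρ. Take ℓ in V(υ) = V(τ). By Lemma 2, ℓ agrees under some extension of ρ. It remains to show that each object o occurring in υ(ℓ) is already in dom ρ.

This is clear if ℓ did not change. Otherwise suppose o ∉ dom ρ. Add to τ′ an unreferenced default object g of o's class, and extend ρ by o ↦ g. By (F4), the right step acts as before and still fixes δ. Then (R) forces g to occur in the resulting value of ρℓ. This is impossible, since g is unreferenced.

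*Calls.* Let the callee have effect η. Neither unary configuration is bad, so both unary preconditions hold and the read sets avoid U and U′. With (I1)–(I3), this gives the relational precondition under ρ. Hence the call does not misalign. A stutter changes nothing.

On return, the postcondition supplies ρ₁ ⊇ ρ satisfying (I2). For a method of Θ it also supplies (I3). A method of Φ fixes bnd(N) by (W), so framing and monotonicity give (I3).

For (I1), take ℓ in V(υ). If ℓ is new or lies in wr(τ,η), the postcondition gives agreement. Otherwise ℓ is unchanged. It was visible in τ by (B), so it agreed under ρ. By β, its partner ρℓ lies outside δ(υ′).

If ρℓ lies in wr(τ′,η), the right-to-left half of the postcondition therefore gives agreement. If not, ρℓ is unchanged too, and agreement persists. This completes the induction.

By Lemma 1(b), the biprogram does not err. At termination, the unary premises give 𝔹Q and the write conditions. Since wr(σ,ε) ⊆ rd(σ,ε), every location required to agree is visible. So (I1)–(I3) give the postcondition. ∎

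## 7. Linking

Call an effect *self-framing* if, for each item rd G‘f, it contains ftpt(G) and G does not mention `alloc`.

**rLink.** Let Θ specify the method m, with N = mdl(m) and Θᵢ(m) = Rᵢ ⇝ Sᵢ [ηᵢ]. Assume:

- Φ,Θ ⊨_• ⌊⌊C⌋⌋ : 𝒫 ≈> 𝒬 [ε|ε], with C let-free;
- Φ,Θ ⊨_N (B₀|B₁) : Θ₂(m);
- Φᵢ,Θᵢ ⊨_N Bᵢ : Θᵢ(m), with ηᵢ self-framing, for i = 0,1;
- every module imported by N occurs in Φ,Θ.

Then Φ ⊨_• let m = (B₀|B₁) in ⌊⌊C⌋⌋ : 𝒫 ≈> 𝒬 [ε|ε].

*Proof.* Fix a model φ of Φ. Extend it to interpretations ψⁿ of Φ,Θ. On side i, a call to m faults outside Rᵢ. Within Rᵢ it has no results under ψ⁰ᵢ, and its results under ψⁿ⁺¹ᵢ are those of Bᵢ under ψⁿᵢ.

**Step 1: each ψⁿ is a model.** This is clear for n = 0. Assume it for n.

The unary premises give (M1) for ψⁿ⁺¹, using (B) and the import condition. Runs from isomorphic states stay isomorphic step by step, which gives (M2). The relational premise for the bodies and (F2) give the relational postcondition.

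For (M3), drop the index i. Let σ, σ′ satisfy R, with rd(σ,η)∖{alloc} agreeing under π. Self-framing gives π(rd(σ,η)) = rd(σ′,η).

Put U = U(σ,η) and U′ = U(σ′,η), and run B under ψⁿ from both states. Neither run errs. We claim that after equally many steps the commands are equal, and some ρ ⊇ π satisfies:

- ρ maps new(σ,τ) onto new(σ′,τ′), and hence loc(τ)∖U onto loc(τ′)∖U′;
- chg(σ,τ) and loc(τ)∖(U ∪ {alloc}) agree under ρ.

This holds initially. When it holds, the readable locations other than `alloc` agree both ways. So the next steps have equal successor commands and match each other. For calls this follows from (M3) for ψⁿ, because the read sets avoid U and U′. For other steps it follows from (W) and (R). Lemma 2 then preserves the claim.

Thus one run terminates exactly when the other does, and the overall transitions match. This is (M3).

**Step 2: linked calls.** We prove the following by induction on n.

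> (∗ₙ) Let τ satisfy Rᵢ, and let U be a set of non-local locations of τ disjoint from rd(τ,ηᵢ). Run m() from τ with m bound to Bᵢ, nesting at most n calls of m. Then the run meets no bad configuration, and any result is a result of ψⁿᵢ(m).

For n = 0 the run takes no step, and (F3) applies.

For n+1, entering and leaving the body are legal by (F3). By its premise and (F1), Bᵢ does not err for U under ψⁿᵢ. Replay the linked run of the body under ψⁿᵢ.

Outside nested calls of m, the two settings have the same steps, modules in scope and current module. Condition (B) asks no more in the linked setting, since bnd(•) is empty. So these configurations are not bad.

At a nested call, the replayed configuration is not bad, which gives the hypotheses of (∗ₙ). So the nested call meets no bad configuration. If it returns, one step under ψⁿᵢ replays it. This proves (∗ₙ₊₁).

**Step 3: the client.** A finite run of the linked biprogram nests at most n calls, for some n. Entering and leaving the let block are legal. Replay the rest as a run of ⌊⌊C⌋⌋ under ψⁿ, as in Step 2.

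Each client call of m has the form ⌊m()⌋, since all guards are false. By the client premise, the replayed configuration is not bad. Hence the relational precondition holds, and (∗ₙ) applies on both sides.

The linked call runs (B₀|B₁), which cannot misalign. It therefore meets no bad configuration, and any result lies in the product of the results of ψⁿ₀(m) and ψⁿ₁(m). So the replay continues.

Thus the linked biprogram does not err, and the client premise applies to each of its results. ∎

This completes the proof of Theorem B.

## 8. Representation independence and hiding

The derived rule rMLink of [1] takes the following form.

**Corollary.** Let Θ specify one method m with self-framing effect. Let its module N ≠ • import no other module, and put δ = bnd(N). Assume:

- the hypotheses of rSOF, with Φ empty and M = •;
- the three body premises of rLink for the resulting context Ψ;
- the precondition of locEq⁺_δ(P ⇝ Q [ε]) implies 𝒩.

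Then (let m = B₀ in C | let m = B₁ in C) satisfies locEq⁺_δ(P ⇝ Q [ε]).

*Proof.* Apply rSOF, rLink, rConseq and rWeave. The unary premises of rWeave follow by replaying C under ψⁿᵢ, using (∗ₙ). ∎

The client premises here mention the unary invariants 𝒩ᵢ. When bnd(N) frames them, the unary rule SOF of [1] derives these premises from one judgment without invariants. But that step does not preserve validity, because of (M3)(i); see the rSOF example in §9.

A small change to the semantics restores it. Delete (M3)(i), and impose (R) only when neither step stutters. Theorem B and the corollary keep their proofs. The deleted clauses served only to re-establish (M3)(i), since (M3)(ii) compares terminating runs, which never stutter.

**Proposition.** In this variant, let C be let-free, let N be as in rSOF, and let bnd(N) frame I. Then Φ,Θ ⊨_M C : P ⇝ Q [ε] implies Φ,Θ⊗I ⊨_M C : P∧I ⇝ Q [ε].

*Proof* (following the argument for SOF in [1]). Take a model of Φ,Θ⊗I. Make each Θ-method stutter, instead of faulting, where its original precondition holds and I fails. In the variant semantics this gives a model of Φ,Θ.

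The two models have the same non-stuttering steps and coincide on I-states. Along a run from P∧I, calls to Θ re-establish I. All other steps fix bnd(N), by the premise, and so preserve I. The run is therefore common to both models, with the same legality conditions. ∎

In this variant, then, the corollary needs only the client judgment Θ ⊨ C : P ⇝ Q [ε], provided bnd(N) frames 𝒩₀ and 𝒩₁.

## 9. Counterexamples: proof of Theorem A

Below, f is an integer field and N = mdl(m) ≠ •. Unless stated otherwise, effects and boundaries are empty and the judgment's module is •.

**rWeave.** Let D be `while true do skip`. The sequence axiom, with the unit laws for skip, gives

(x.f := y | D) ↬ (skip | D); (x.f := y | skip).

The second biprogram loops without touching the state, so it satisfies true ≈> false. The first faults immediately when x is null.

This also refutes the trace embedding lemma of [1, App. C] and the safety clause of [1, Theorem 7.11]. The earlier rule in [2] had termination conditions. The conflict between failure and commuting the two sides is noted, for a different product semantics, in [4].

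**rEmbS.** Give m the unary specifications true ⇝ true and the relational precondition false. Both unary premises for m() are valid. With identity unary models, ⌊m()⌋ faults.

**rAlloc.** Take the empty context and a current module with boundary rd x, rd {x}‘f. The side condition is vacuous. If x initially holds an object o, then x := new K removes o.f from the boundary. This violates (B).

**rLocEq.** Let bnd(N) = rd r, rd r‘f, and specify

m : true ⇝ true [rd r, rw r‘f].

The premise m() : true ⇝ true [rd r, rd x, rw r‘f, rw {x}‘f] is valid, and its writes are among its reads.

On both sides, let m increment f in every object of r. This models the local equivalence specification of m, since all writes lie inside the boundary.

Start both sides with one object o, with x = o and o.f = 0, under the identity refperm. Let r be empty on the left and {o} on the right. The conclusion's precondition holds. Its postcondition requires o.f to agree, because on the left it is writable and outside the boundary. But the final values are 0 and 1.

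This also refutes the lockstep alignment lemma [1, Lemma 8.9]. Its proof overlooks that a visible location may correspond to a hidden one.

**rSOF.** The printed rule conjoins 𝒩 to the Θ-specifications and to the conclusion of a valid local equivalence judgment.

Let bnd(N) = rd h, let Φ be empty, and let Θ(m) be true ⇝ h>0. A call has no result when h ≤ 0. By (M3)(i), it then has no result in any state. So both m() : true ⇝ false and its local equivalence judgment are valid.

Take 𝒩 = 𝔹(h>0), which meets the side conditions. After conjoining 𝒩, the identity on states with h>0 is a model. The call now terminates, violating postcondition false. So even the unary premise without invariants would not repair the rule.

**rLink.** Let Φ be empty and let both bodies be z := a.f; w := z. Give m, on both sides, the specification

a ≠ null ∧ (a∈r ∨ a.f = z) ⇝ a.f = w [η], where η = rd a, rd r‘f, rw z, wr w.

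Use its local equivalence specification as Θ₂(m).

The unary body premises are valid, because the load either reads a readable location or changes nothing. The relational body premise is valid, because a.f agrees either through r‘f or through z.

Let P be a.f = 0 ∧ z = 0 ∧ w = 1 ∧ r = ∅. Given a P-state σ, obtain σ′ by setting r = {a} and a.f = 1. Both states satisfy the precondition of m, and they agree on rd(σ,η) = {a,z}.

A result from σ would change w to 0, whereas any result from σ′ has w = 1. By (M3), every model therefore stutters from σ.

Hence ⌊m()⌋ satisfies locEq(P ⇝ false [η]), and all printed side conditions hold. But the linked program terminates, violating postcondition false. ∎
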